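\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large Amitsur's conjecture for associative algebras with arbitrary traces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
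\end{center}

\begin{abstract}
We prove Amitsur's conjecture for trace identities in characteristic zero:
for every associative algebra with a trace, the $n$-th root of the $n$-th
trace codimension tends to an integer or to infinity. The same holds for pure
trace codimensions. The algebra may be infinite-dimensional, the trace may take
values in the center, and it need not vanish on the radical.
For a finite-dimensional algebra $A$ with a symmetric linear function,
the limit is $\dim A/I+\exp(I)$, where $I$ is the largest ideal on which
the function vanishes.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect-1}
The subject of this paper is the growth of the trace codimensions
$c_n^{tr}(A)$ and the pure trace codimensions $c_n^{ptr}(A)$ of an associative
algebra $A$ with a trace, over a field $F$ of characteristic zero.
These numbers count the multilinear trace polynomials of degree $n$ modulo
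the trace identities of $A$. Trace identities go back to the work of
Razmyslov \cite{Ra} and Procesi \cite{P} on matrix algebras.

Amitsur conjectured that the $n$-th root of the ordinary codimension of a
PI algebra converges to an integer. This is proved by Giambruno and Zaicev
in \cite{GZ1,GZ2}, and the limit is denoted by $\exp(A)$.
For trace identities, the conjecture is proved by Giambruno, Ioppolo and
La Mattina in \cite{GIL} when $A$ is finite-dimensional and the trace is a
symmetric linear function $A\to F$ which vanishes on the Jacobson radical
(see the recent account in \cite[\S2]{IP}). The exponent is then the dimension
of a semisimple subalgebra. To our knowledge this is the most general case
settled so far.

A symmetric linear function can, however, see the radical, and then the
semisimple part no longer controls the growth. A two-dimensional local example
is studied in \cite{IKL1}. In infinite dimension there is a further
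difficulty: the trace codimensions of a PI algebra need not be exponentially
bounded (a criterion due to Berele is recalled in \cite{IKL2}), and Kemer's
representability theorem, on which \cite{GZ1,GZ2} rest, concerns identities
without traces.

We will remove all of these restrictions. Let $c_n$ be either of the two
sequences, for any algebra with a scalar or central trace. We show that either
$c_n\ge C^{-n}n^{n/4}$ for large $n$, or there is an integer $d\ge0$ such that
\[
C_1n^{-a}d^n\le c_n\le C_2n^bd^n
\]
for large $n$, with positive constants $C,C_1,C_2,a,b$
(Theorem \ref{thm-main}). For a symmetric linear function on a
finite-dimensional algebra we obtain
\[
\exp^{ptr}(A)=\dim A/I,\qquad \exp^{tr}(A)=\dim A/I+\exp(I),
\]
where $I$ is the largest ideal in the kernel of the function.
Thus the whole of $A/I$ contributes, including its radical.
Symmetry is essential: we give a non-symmetric linear function whose rate of
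growth lies strictly between $5$ and $6$.

Several ingredients come from the classical theory. The passage to
superalgebras and the index defined by alternating sets are due to Kemer
\cite{K}. The Cayley--Hamilton relation for alternating polynomials is due to
Razmyslov and Zubrilin, and its use to make a Shirshov base integral is taken
from proofs of Kemer's theorem (see \cite{AKK,KR}). Lower bounds from central
polynomials and hook diagrams are the method of \cite{GZ1,GZ2}.
We add two things. First, we apply Shirshov's theorem to an algebra of operators
which contains the trace itself, and so obtain a finite-dimensional model
without any representability theorem. Second, in that model we use Gram
determinants of the trace form, which detect the part of the radical
that central polynomials miss.

The paper proceeds in the following order.
In Sect.~\ref{sect-2} we define trace superalgebras and their indices, and state
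the theorems that we quote.

In Sect.~\ref{sect-3} we separate exponential from superexponential growth,
and bound the codimensions from above by an index.

In Sect.~\ref{sect-4} we prove the opposite bound for finite-dimensional trace
superalgebras. Sect.~\ref{sect-5} reduces the general case to that one.

The main theorem, the formula for symmetric linear functions and the
non-symmetric example are in Sect.~\ref{sect-6}.

\section{Preliminaries}\label{sect-2}
This section fixes the terminology. The field $F$ has characteristic zero.
For a partition $\lambda$ of $n$, we write $M_\lambda$ for the simple
$S_n$-module and $\lambda'$ for the conjugate partition.

\subsection{Trace algebras and their codimensions}
\begin{definition}
A \emph{trace superalgebra} is a unital associative superalgebra $U=T\oplus A$,
where $T\ni1$ is a graded subalgebra of the supercenter and $A=A_0\oplus A_1$
is a graded ideal, together with an even linear map $\tr:A\to T$ such that
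\[
\tr(at)=\tr(a)t,\qquad \tr(ab)=(-1)^{|a||b|}\tr(ba)
\]
for homogeneous $a,b\in A$ and $t\in T$. If $U$ is purely even, it is called a
\emph{trace algebra}.
\end{definition}

Variables always take values in $A$. Trace subalgebras and trace ideals are
graded, compatible with the decomposition $T\oplus A$, and stable under $\tr$.
Generators of $U$ are homogeneous elements of $A$ which generate it as a trace
superalgebra.

A \emph{monomial} is a multilinear expression
$w_0\tr(w_1)\dotsb\tr(w_r)$, where the $w_i$ are words and $w_1,\dots,w_r$ are
non-empty. It is \emph{pure} if $w_0$ is empty and \emph{mixed} otherwise.
Let $P_n^{\rm p}$ and $P_n^{\rm m}$ be the spaces spanned by the pure and
the mixed monomials in $x_1,\dots,x_n$, taken up to the order of the traces and
rotation inside each trace.

From now on we fix a trace algebra $R$. For $\star\in\{{\rm p},{\rm m}\}$,
let $Q_n^\star$ be the quotient of $P_n^\star$ by the identities of $R$, and set
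$q_n^\star=\dim Q_n^\star$. In degree zero, $Q_0^{\rm p}=F$ and $Q_0^{\rm m}=0$.
Every pure monomial of positive degree is the trace of a mixed one. Hence
$q_n^{\rm p}\le q_n^{\rm m}$ for $n\ge1$.

\begin{remark}\label{rem-conv}
Both usual notions of an algebra $A$ with trace are included, whether or not
$A$ has a unity. For a symmetric linear function $\tr:A\to F$ take $T=F$.
For a linear map $\tr$ from $A$ to its center with $\tr(ab)=\tr(ba)$ and
$\tr(\tr(a)b)=\tr(a)\tr(b)$, let $T$ be the unital algebra generated by
$\tr(A)$ in the unitalization of $A$, and form the external sum $R=T\oplus A$.
The codimension $c_n^{ptr}(A)$ equals $q_n^{\rm p}$. The codimension
$c_n^{tr}(A)$ is the dimension of the span of all monomials, pure and mixed,
as functions on $A^n$. Therefore
\begin{equation}\label{eq-compare}
q_n^{\rm m}\le c_n^{tr}(A)\le q_n^{\rm m}+q_n^{\rm p}\le 2q_n^{\rm m}.
\end{equation}
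\end{remark}

We treat the two cases together. We fix $\star$ and write $P_n$, $Q_n$, $q_n$
for $P_n^\star$, $Q_n^\star$, $q_n^\star$.

\subsection{Polynomial maps and the index}
Let $U=T\oplus A$ be a trace superalgebra. A multilinear trace polynomial $f$
defines a map $f^U:A^{\otimes n}\to U$ by the sign rule: the value of each
monomial is multiplied by the sign of the permutation in which the odd
arguments appear. The assignment $f\mapsto f^U$ is $S_n$-equivariant for the
signed action on $A^{\otimes n}$. We write $U\in\var(R)$ if $f^U=0$ for all pure
and all mixed identities $f$ of $R$. The class $\var(R)$ is closed under trace
subalgebras, quotients, Cartesian powers, and tensor products with commutative
algebras.

A \emph{polynomial map} on $U$ is the restriction of some $f^U$, $f\in P_n$,
to a product $A_{\varepsilon_1}\times\dotsb\times A_{\varepsilon_n}$.
Each variable then has a fixed parity, so the signs are constants. Thus
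polynomial maps are simply the linear combinations of monomials of kind
$\star$ evaluated without signs. If there are $n_0$ even and $n_1$ odd
variables, the signed action of $S_{n_0}\times S_{n_1}$ is the ordinary
permutation of arguments twisted by the sign character of $S_{n_1}$.

\begin{definition}
A \emph{block} of a multilinear map is a set of its variables such that the map
is alternating, in the ordinary sense, in the even variables of the set, and
also in the odd variables of the set. Several blocks of one map are always
assumed to be disjoint. The \emph{index} $\ind(U)$ is the supremum of the
integers $a\ge1$ such that, for every $m$, some non-zero polynomial map on $U$
has $m$ blocks of size $a$. If there is no such $a$, we set $\ind(U)=0$.
\end{definition}

A subset of a block is a block. By averaging, a polynomial map with given
blocks comes from a polynomial which has these blocks on every trace
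superalgebra.

\subsection{Relatively free superalgebras}
Let $V$ be a superspace of dimension $(k|k)$, and let $H(k)$ be the set of
partitions with $\lambda_{k+1}\le k$. The module $M_\lambda$ occurs in
$V^{\otimes n}$ if and only if $\lambda\in H(k)$ (\cite{BR}). Set
\[
\cU_k=\bigoplus_{n\ge0}\cU_k(n),\qquad
\cU_k(n)=(Q_n^{\rm p}\oplus Q_n^{\rm m})\otimes_{S_n}V^{\otimes n}.
\]
The identities of $R$ are closed under multiplication by monomials, taking the
trace, and substitution of mixed monomials for variables. Hence $\cU_k$ is a
trace superalgebra in $\var(R)$, generated by $V$. The value of $f^{\cU_k}$ on
$v_1,\dots,v_n\in V$ is $f\otimes v_1\otimes\dotsb\otimes v_n$.
Complete reducibility now gives:

\begin{lemma}\label{lem-free}
Suppose that all constituents of $Q_n$ lie in $H(k)$. Then $f^{\cU_k}\ne0$ for
every non-identity $f\in P_n$, and the length of the $S_n$-module $Q_n$ is at
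most $\dim\cU_k(n)$.
\end{lemma}

\subsection{Theorems on PI algebras}
\begin{theorem}[Shirshov, Kemer; see \cite{GZ3,KR}]\label{thm-PI}
Let $\cM$ be a finitely generated associative $F$-algebra satisfying a
non-trivial multilinear identity of degree $\rho$.
\begin{enumerate}
\item[{\rm(1)}] There is a constant $h$ such that every word in the generators
is a linear combination of words $z_1^{k_1}\dotsb z_h^{k_h}$ of the same
length, in which each $z_i$ is a word of length at most $\rho$.
\item[{\rm(2)}] For some $\kappa$, the algebra $\cM$ satisfies the Capelli
identity
$\sum_{\sigma\in S_\kappa}\sgn(\sigma)\,
y_0x_{\sigma(1)}y_1\dotsb x_{\sigma(\kappa)}y_\kappa=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{F}]\label{thm-Regev}
For every $k$ there is a multilinear polynomial with integer coefficients in
two sets of $k^2$ variables, alternating in each set, whose value on two bases
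of $M_k(K)$ is a non-zero scalar matrix, for any field $K$ of characteristic
zero.
\end{theorem}

This is called Regev's polynomial. We also use that, over an algebraically
closed field $K\supset F$, a finite-dimensional semisimple superalgebra is a
product of factors of two kinds: graded full matrix algebras, and algebras
$M_k(K)\otimes K[c]$ with $M_k(K)$ even, $c$ odd and $c^2=1$
(\cite[Chapter 3]{GZ3}).

\section{Upper bounds for codimensions}\label{sect-3}
Here we show that, unless $q_n$ grows superexponentially, it is bounded in
terms of the index of some $\cU_k$.

\subsection{A gap in the growth}
The first argument adapts the hook theorem of Amitsur and Regev
(see \cite[Chapter 4]{GZ3}).

\begin{proposition}\label{prop-gap}
One of the following holds.
\begin{enumerate}
\item[{\rm(1)}] There is $C>0$ such that $q_n\ge C^{-n}n^{n/4}$ for large $n$.
\item[{\rm(2)}] There is $k$ such that all constituents of all $Q_n$ lie in
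$H(k)$, and $q_n\le(8k^2)^n$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $n\ge3$ set $l=\lfloor\sqrt{(n-1)/2}\rfloor$, and let $\lambda$ be the
$l\times l$ square. The hook formula gives
$\dim M_\lambda\ge(l^2)!/(2l)^{l^2}\ge(l/2e)^{l^2}$, whose logarithm is
$\frac14n\log n-O(n)$. So if (1) fails, then $q_n<\dim M_\lambda$ for some
$n\geq3$. Fix this $n$. Call $x_1,\dots,x_{l^2}$ marked, and let $e_\lambda$ be
the central idempotent of $FS_{l^2}$ belonging to $\lambda$. Then
$e_\lambda Q_n=0$.

Consider a monomial of degree greater than $n$. It has either two adjacent
unmarked variables or a factor $\tr(y)$ with $y$ unmarked. Otherwise each
unmarked variable would be followed, cyclically inside a trace, by a marked
one, or would be the last letter of $w_0$; the degree would then be at most
$2l^2+1\le n$. Thus the monomial comes from one of degree smaller by one,
by a substitution $y\mapsto yy'$ or by multiplication by $\tr(y)$.
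These operations commute with $e_\lambda$ and preserve identities.
By induction $e_\lambda Q_{n'}=0$ for all $n'\ge n$.
By the branching rule no constituent of such a $Q_{n'}$ contains the square
$\lambda$. Hence all constituents, in all degrees, lie in $H(k)$ with $k=n$.

In any degree $j$, the space $\cU_k(j)$ is spanned by at most $2^j(2k)^j$
monomials in a basis of $V$, and $\dim M_\mu\le(2k)^j$ for a partition
$\mu\in H(k)$ of $j$. Lemma \ref{lem-free} gives the bound in (2).
\end{proof}

Suppose that (2) holds. If $\star={\rm m}$, then $q_n^{\rm p}$ is
exponentially bounded as well. If $\star={\rm p}$, we may divide $R$ by the
trace ideal
$\{a\in A\mid\tr(a)=\tr(ab)=0\text{ for all }b\in A\}$.
This does not change $Q_n^{\rm p}$, and afterwards
$q_n^{\rm m}\le q_n^{\rm p}+q_{n+1}^{\rm p}$.
We may therefore work, until the end of Sect.~\ref{sect-5}, under the assumption
\begin{equation}\label{eq-standing}
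\text{(2) holds, and both $q_n^{\rm p}$ and $q_n^{\rm m}$ are exponentially
bounded.}
\end{equation}

\subsection{The operator algebra}
For a trace superalgebra $U=T\oplus A$, let $L_a$ be left multiplication by
$a\in A$ on $U$, and define $E(t+a)=\tr(a)$. Then $E^2=0$, all these
operators are right $T$-linear, and
\begin{equation}\label{eq-word}
L_{w_0}EL_{w_1}\dotsb EL_{w_r}(t)=w_0\tr(w_1)\dotsb\tr(w_r)\,t\qquad(t\in T).
\end{equation}
Let $\cM(U)$ be the unital subalgebra of $\End_F(U)$ that they generate.
The next proof is Regev's counting argument.

\begin{lemma}\label{lem-opPI}
There is $\rho$ such that $\cM(U)$ satisfies a non-trivial multilinear identity
of degree $\rho$ for every $U\in\var(R)$.
\end{lemma}
\begin{proof}
Since $EL_aE=\tr(a)E$, the algebra $\cM(U)$ is spanned by the operators
\[
1,\quad E,\quad L_a,\quad L_aE,\quad EL_a,\quad EL_aE,\quad L_aEL_b
\]
with $a,b$ homogeneous. Counting parities, there are $14$ forms.
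By $T$-linearity, an operator is zero if it kills $1$, $A_0$ and $A_1$.

We look for an identity
$\sum_{\sigma\in S_n}\gamma_\sigma z_{\sigma(1)}\dotsb z_{\sigma(n)}$.
Choose a form for each $z_i$, and one of the three kinds of argument.
Each term is then zero or, up to a sign independent of $U$, a monomial in the
same $j\le2n+1$ parameters. So the sum vanishes on every $U\in\var(R)$ provided
that the $\gamma_\sigma$ satisfy certain $q_j^{\rm p}+q_j^{\rm m}$ linear
equations. In total there are at most
$3\cdot14^n\max_{j\le2n+1}(q_j^{\rm p}+q_j^{\rm m})$ equations.
By \eqref{eq-standing} this is less than $n!$ for large $n$.
\end{proof}

\begin{lemma}\label{lem-finite}
Every finitely generated $U\in\var(R)$ has finite index. Moreover
$\dim\cU_k(n)$ is bounded by a polynomial in $n$.
\end{lemma}
\begin{proof}
Let $\cM\subset\cM(U)$ be generated by $E$ and the $L_b$, where $b$ runs over
the generators of $U$. Theorem \ref{thm-PI} applies to $\cM$, and
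$U=\cM\cdot1$ by \eqref{eq-word}. The space $\cU_k(n)$ is spanned by words of
length at most $2n$ applied to $1$. So Theorem \ref{thm-PI}\,(1) gives the
second assertion.

Let $\kappa$ be as in Theorem \ref{thm-PI}\,(2). By \eqref{eq-word},
multiplication on $T$ by any $t\in T$ is the restriction of an element of
$\cM$. For odd $t_1,\dots,t_\kappa\in T$, the Capelli identity therefore
gives $\kappa!\,t_1\dotsb t_\kappa=0$.

Take a polynomial map which is alternating in $2\kappa$ variables of the same
parity. The space $A$ is spanned by elements $wt$, with $w$ a word in the
generators and $t\in T$ homogeneous. Evaluate the map on such elements.
If $\kappa$ of the alternating arguments have odd $t$, the value is zero.
Otherwise $\kappa$ of them have even $t$. In each monomial, move all the
factors $t$ to the right. The resulting sign is unchanged when these $\kappa$
arguments are permuted. By \eqref{eq-word}, alternating the monomial over
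them gives a Capelli expression in $\cM$ applied to an element of $T$.
So the map is zero, and $\ind(U)<4\kappa$.
\end{proof}

\subsection{The bound by the index}
\begin{proposition}\label{prop-upper}
Let $U\in\var(R)$ satisfy $f^U\ne0$ for every non-identity $f\in P_n$ and every
$n$. Suppose that $\ind(U)\le\alpha<\infty$. Then there are $C,b$ such that
$q_n\le Cn^b\alpha^n$ for large $n$.
\end{proposition}
\begin{proof}
Choose $m$ such that every polynomial map with $m$ blocks of size $\alpha+1$
is zero. If $\alpha=0$, then $q_n=0$ for $n\ge m$. Let $\alpha\ge1$.

Let $M_\lambda\subset Q_n$. Its restriction to some
$A_0^{n_0}\times A_1^{n_1}$ is a non-zero space of polynomial maps. This space
contains a simple module $M_\mu\boxtimes M_\nu$ for the ordinary action of
$S_{n_0}\times S_{n_1}$. By Frobenius reciprocity $M_\lambda$ occurs in the
module induced from $M_\mu\boxtimes M_{\nu'}$. Hence
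\[
\dim M_\lambda\le\binom{n}{n_0}\dim M_\mu\dim M_\nu
\le\frac{n!}{\prod_i\mu_i!\prod_i\nu_i!}.
\]
The module $M_\mu\boxtimes M_\nu$ contains a non-zero map with blocks of sizes
$\mu'_j+\nu'_j$, $j\ge1$. Therefore $\mu'_m+\nu'_m\le\alpha$ and
$\mu'_1+\nu'_1<m(\alpha+1)$. So all but at most $m^2(\alpha+1)$ boxes of $\mu$
and $\nu$ lie in at most $\alpha$ rows, and
$\dim M_\lambda\le n^{m^2(\alpha+1)}\alpha^n$.
The length of $Q_n$ is polynomially bounded by Lemmas \ref{lem-free} and
\ref{lem-finite}.
\end{proof}

\section{Finite-dimensional trace superalgebras}\label{sect-4}
In this section $U=T\oplus A$ is a finite-dimensional trace superalgebra over
an algebraically closed field $K\supset F$, and $T$ is local with maximal ideal
$\m$. We attach an integer $d(U)$ to $U$, which bounds the index from above and
the growth from below.

\subsection{The symmetric linear function and its kernel}
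Let $\varphi:A\to K$ be the composition of $\tr$ with $T\to T/\m=K$. It
vanishes on $A_1$. Let $J$ be the Jacobson radical of $A$, and set
\[
I=\{x\in A\mid\varphi(xU)=0\},\qquad B=A/I,\qquad N=I\cap J.
\]
The subspaces $I$ and $N$ are graded two-sided ideals of $U$, and
$\m A\subset N$. The algebra $I/N$ is isomorphic to an ideal of $A/J$. So it
is semisimple, has a unity, and is a direct factor of $A/N$. Thus
\begin{equation}\label{eq-decomp}
A/N=B\times S_1\times\dotsb\times S_k
\end{equation}
with simple superalgebras $S_i$. The factor $B$ need not be semisimple.
Choose even idempotents $e_i\in I$ lifting the unities of the $S_i$.

\begin{lemma}\label{lem-form}
For some $\gamma\in\{0,1\}$, the form
$\beta(x,y)=\varphi(xy)+\gamma\varphi(x)\varphi(y)$ is non-degenerate on $B_0$
and on $B_1$.
\end{lemma}
\begin{proof}
The form $\varphi(xy)$ on $B$ is even and supersymmetric. Its kernel meets
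$\ker\varphi$ trivially, by the definition of $I$. If the kernel is zero, take
$\gamma=0$. Otherwise it is spanned by an even $z$ with $\varphi(z)\ne0$, and we
take $\gamma=1$. If $\beta(x,\cdot)=0$, then $\beta(x,z)=0$ gives
$\varphi(x)=0$. So $x$ lies in the kernel of $\varphi(xy)$ as well, and $x=0$.
\end{proof}

\begin{definition}
A subset $\Lambda\subset\{1,\dots,k\}$ is \emph{admissible} if it is empty, or
if some monomial of kind $\star$ has a non-zero value on homogeneous arguments
which include every $e_i$, $i\in\Lambda$. We set
\[
d(U)=\dim B+\max_{\Lambda\text{ admissible}}\sum_{i\in\Lambda}\dim S_i.
\]
\end{definition}

\begin{lemma}\label{lem-indexd}
The number of arguments from $N$ in a non-zero value of a monomial is bounded.
Moreover $\ind(U)\le d(U)$.
\end{lemma}
\begin{proof}
Suppose that $N^\ell=0$ and $\m^\ell=0$. In a non-zero value, each word has
fewer than $\ell$ arguments from $N$. Fewer than $\ell$ traces contain such an
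argument, because $\tr(N)\subset\m$. So there are fewer than $\ell^2$ of them.

Take a homogeneous basis of $A$ consisting of a basis of $N$, lifts of a basis
of $B$, and lifts to $e_iAe_i$ of bases of the $S_i$.
Suppose that a polynomial map with $\ell^2$ blocks of size $a$ has a non-zero
value on basis elements. Some block receives no element of $N$, and its
arguments are distinct. Let $\Lambda$ be the set of those $i$ for which the
block receives an element lifted from $S_i$. Such an element $x$ equals
$e_ix$, so $\Lambda$ is admissible. Hence $a\le d(U)$.
\end{proof}

\subsection{The lower bound}
\begin{proposition}\label{prop-lower}
Suppose that $U\in\var(R)$ and $d=d(U)\ge1$. Then there are $C,a>0$ such that
$q_n\ge Cn^{-a}d^n$ for large $n$.
\end{proposition}
\begin{proof}
Choose an admissible $\Lambda$ such that
$D=B\times\prod_{i\in\Lambda}S_i$ has dimension $d$. Let $(d_0|d_1)$ be its
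superdimension.

\emph{Step 1.} Consider the non-zero products
$t_1\dotsb t_p\,g(a_1,\dots,a_l)$, where $g$ is a monomial of kind $\star$, the
elements $t_j\in\m$ and $a_j\in A$ are homogeneous, and every $e_i$,
$i\in\Lambda$, occurs among the $a_j$. Such products exist; when $\Lambda$ is
empty this is because $B\ne0$. By Lemma \ref{lem-indexd} we may choose one for
which $p+\#\{j\mid a_j\in N\}$ is maximal. For each $i\in\Lambda$, replace one
argument $e_i$ by $e_iy_ie_i$. We obtain a multilinear map
$\Psi((y_i)_{i\in\Lambda})$ with $\Psi((e_i))\ne0$.

By maximality, $\m\Psi=0$, and $\Psi$ vanishes when some $e_iy_ie_i$ lies in
$N$. So $\Psi$ depends only on the $S_i$-component of each $y_i$ in
\eqref{eq-decomp}.

\emph{Step 2.} Fix a homogeneous basis of $D$ which is a union of bases of the
factors. Let $Y$ and $Y'$ be sets of variables indexed by this basis, each
variable having the parity of its index. For $i\in\Lambda$ we define a
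polynomial $\pi_i(Y,Y')$ in the variables indexed by the basis of $S_i$.
If $S_i$ is a full matrix algebra, it is Regev's polynomial. If
$S_i$ is of the second kind, it is the product of Regev's polynomial in the
even variables and Regev's polynomial in the odd variables. In both cases its
value on the basis is a non-zero scalar. Set also
\[
\pi_B(Y,Y')=\prod_v\bigl(\tr(Y_vY'_v)+\gamma\tr(Y_v)\tr(Y'_v)\bigr),
\]
where $v$ runs over the basis of $B$. Take $2m$ such sets
$Y^1,\dots,Y^{2m}$ and form
\begin{equation}\label{eq-Phi}
\Psi\Bigl(\Bigl(\prod_{j=1}^m\pi_i(Y^{2j-1},Y^{2j})\Bigr)_{i\in\Lambda}\Bigr)
\prod_{j=1}^m\pi_B(Y^{2j-1},Y^{2j}).
\end{equation}
Let $\Phi$ be obtained by alternating \eqref{eq-Phi} over the even variables
and over the odd variables of each $Y^j$.

By Step 1, the map $\Phi$ depends only on the images of its arguments in $D$.
Evaluate every $Y^j$ on the chosen basis. A term of the alternation is zero if
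it moves a basis element of one factor of $D$ to a position belonging to
another factor. The remaining terms add up to a non-zero multiple of
\[
\det(\beta|_{B_0})^m\det(\beta|_{B_1})^m\,\Psi((e_i)).
\]
This is not zero by Lemma \ref{lem-form}. Hence $\Phi$ is a non-zero element of
$U$ times a product of $2m$ determinants on $D_0$ and $2m$ determinants on
$D_1$. Under $S_{2md_0}\times S_{2md_1}$ it generates
$M_\mu\boxtimes M_\nu$, where $\mu$ and $\nu$ are the rectangles with $d_0$ and
$d_1$ rows of length $2m$.

\emph{Step 3.} The map $\Phi$ comes from a polynomial map of degree $2md+l'$,
with $l'$ independent of $m$, by fixing $l'$ arguments and multiplying by
$t_1\dotsb t_p$. We can raise this degree by one, any number of times, while
changing $\Phi$ only by a non-zero scalar. If $\Lambda$ is not empty, insert
another fixed argument $e_i$ next to $y_i$. If $\Lambda$ is empty, multiply by
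$\tr(x)$ for a fixed even $x$ with $\varphi(x)\ne0$.

Given a large $n$, take $m=\lfloor(n-l')/2d\rfloor$. Since $U\in\var(R)$, the
restriction of $Q_n$ to $S_{2md_0}\times S_{2md_1}$ contains
$M_\mu\boxtimes M_{\nu'}$. So some $S_{2md}$-constituent $M_\lambda$ of $Q_n$
has $\lambda\supset\mu\cup\nu'$, and $q_n\ge\dim M_{\mu\cup\nu'}$.

The diagram $\mu\cup\nu'$ consists of a $d_0\times d_1$ corner, a horizontal
rectangle and a vertical rectangle. Once the corner is filled, the two
rectangles can be filled independently. By the hook formula for rectangles,
$\dim M_{\mu\cup\nu'}$ is at least a multinomial coefficient with $d$ entries,
each between $2m-d$ and $2m$, divided by a polynomial in $m$.
Stirling's formula gives the assertion.
\end{proof}

\section{Reduction to finite dimension}\label{sect-5}
Throughout this section $U=T\oplus A\in\var(R)$ is finitely generated and
$\alpha=\ind(U)\ge1$. By Lemma \ref{lem-finite}, $\alpha$ is finite. We will
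construct a finite-dimensional member of $\var(R)$ whose index is at least
$\alpha$.

\subsection{Integrality of short words}
Let $\rho$ be as in Lemma \ref{lem-opPI}. Call a word in $E$ and the operators
$L_b$, with $b$ a generator of $U$, \emph{short} if it is non-empty and has
length at most $\rho$.

\begin{lemma}\label{lem-pairs}
There are even elements $u_j\in U$ and $c_j\in A$ $(1\le j\le r)$, with
$u_j=c_j$ or $u_j=\tr(c_j)$, having the following property.
Let $Z$ be a commutative $F$-algebra, and let $U\to W$ be a homomorphism to a
trace superalgebra over $Z$. Suppose that $p_j(u_j)c_j=0$ in $W$ for some monic
polynomials $p_j$ over $Z$. Then every short word acts on $W$ as an operator
integral over $Z$.
\end{lemma}
\begin{proof}
We attach at most one pair $(u,c)$ to each short word $z$.
If $z=L_w$, take $u=c=w^2$. Then $p(u)c=0$ gives $z^2p(z^2)=0$.

Otherwise write $z=z'Ez''$. If the word $Ez''z'E$ contains $EE$, then $z^2=0$
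and no pair is needed. If it does not, then by \eqref{eq-word} it acts as $tE$,
where $t$ is a product of traces of words in the generators. We have
$t=\tr(c')$ for a homogeneous $c'\in A$, and $z^{i+1}=z't^iEz''$ for $i\ge0$.
Take $c=c't$ and $u=\tr(c)=t^2$. Applying $\tr$ to $p(u)c=0$ gives $p(u)u=0$,
and therefore $z^3p(z^2)=0$.
\end{proof}

\subsection{The Razmyslov--Zubrilin relation}
Call a block \emph{small} if its size is $\alpha$ and \emph{big} if its size is
$\alpha+1$. Let $s\ge0$ be the largest integer such that, for every $m$, some
non-zero polynomial map on $U$ has $s$ big blocks and $m$ small blocks.
It exists by the definition of $\alpha$. Choose $m_0$ such that
\begin{equation}\label{eq-vanish}
\text{a polynomial map with $s+1$ big blocks and $m_0$ small blocks is zero.}
\end{equation}
For each $m$, choose a non-zero polynomial map $h_m$ with $s$ big blocks and
$m_0+r+m$ small blocks. There are only finitely many possibilities for the
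numbers of even variables in the big blocks and in the first $m_0+r$ small
blocks. So we may assume that these $s+m_0+r$ blocks are the same for all $m$.
We call them the \emph{frame}, and denote their union by $X$.
For $1\le j\le r$, let $X_j$ be the set of even variables of the $j$-th small
block, and set $n_j=|X_j|$.

Put $\Omega=\prod_{x\in X}A_{|x|}$. Let $\cH$ be the span of the multilinear
maps $\Omega\to U$ obtained from polynomial maps by fixing the variables
outside $X$ at homogeneous elements of $A$. Let $\cH^{\rm alt}\subset\cH$
consist of the maps having the blocks of the frame, and let
$\Alt:\cH\to\cH^{\rm alt}$ be the averaging projection.

For $h\in\cH^{\rm alt}$, replace every $x\in X_j$ by $(1+\tau u_j)x$, and let
$\delta_{j,i}h$ be the coefficient of $\tau^i$. This lies in $\cH^{\rm alt}$
again. The operators $\delta_{j,i}$ commute with each other. Indeed, for
different $j$ they act on different variables, and $1+\tau u_j$ commutes with
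$1+\tau'u_j$. Thus $\cH^{\rm alt}$ is a module over the polynomial ring
\[
Z=F[t_{j,i}\mid 1\le j\le r,\ 1\le i\le n_j],
\]
where $t_{j,i}$ acts as $\delta_{j,i}$. We set $t_{j,0}=1$.

\begin{lemma}[cf.\ \cite{AKK,KR}]\label{lem-RZ}
Let $h(X,y)$ be a linear combination of maps obtained from polynomial maps by
fixing all variables except $X$ and one even variable $y$. If $h$ has the
blocks of the frame, then
\[
\sum_{i=0}^{n_j}(-1)^i(\delta_{j,i}h)(X,u_j^{n_j-i}y)=0.
\]
\end{lemma}
\begin{proof}
By averaging, we may assume that the underlying polynomial maps have the blocks
of the frame. Write $n=n_j$ and $X_j=\{x_1,\dots,x_n\}$, and suppress the other
variables. Alternating over $X_j\cup\{y\}$ turns a small block into a big one,
so it gives zero by \eqref{eq-vanish}. This means that
\[
h(x_1,\dots,x_n,y)=\sum_{l=1}^nh(x_1,\dots,x_{l-1},y,x_{l+1},\dots,x_n,x_l).
\]
The same holds for each $\delta_{j,i}h$, and hence for the map
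$h(vx_1,\dots,vx_n,y)$ with $v=1+\tau u_j$. Substituting the power series
$v^{-1}y$ for $y$, we get
\[
h(vx_1,\dots,vx_n,v^{-1}y)
=\sum_{l=1}^nh(vx_1,\dots,vx_{l-1},y,vx_{l+1},\dots,vx_n,x_l).
\]
The right side has degree less than $n$ in $\tau$. So the coefficient of
$\tau^n$ on the left is zero, which is the required relation.
\end{proof}

\subsection{The finite-dimensional model}
\begin{proposition}\label{prop-model}
There is a finite-dimensional trace superalgebra $W\in\var(R)$ as in
Sect.~\ref{sect-4} with $\ind(W)\ge\alpha$.
\end{proposition}
\begin{proof}
Let $U^\Omega$ be the trace superalgebra of functions $\Omega\to U$, and let
$\Gamma=F[\epsilon_x\mid x\in X]/(\epsilon_x^2)$ be commutative and purely even.
Set $\xi_x=\epsilon_x\otimes(\omega\mapsto\omega_x)$. Let
$U'=T'\oplus A'$ be the trace subalgebra of $\Gamma\otimes U^\Omega$ generated
by the $\xi_x$ and by the generators of $U$, regarded as constant functions.
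It belongs to $\var(R)$ and is graded by the subsets of $X$.
The component of degree $X$ of $T'$ (if $\star={\rm p}$) or of $A'$
(if $\star={\rm m}$) is identified with $\cH$. Put
\[
p_j(u)=\sum_{i=0}^{n_j}(-1)^it_{j,i}u^{n_j-i},\qquad
U''=(Z\otimes U')/\mathfrak{a},
\]
where $\mathfrak{a}$ is the trace ideal generated over $Z$ by the elements
$p_j(u_j)c_j$. Then $U''\in\var(R)$.

We first show that $\ind(U'')\ge\alpha$. The ideal $\mathfrak{a}$ is graded by
the subsets of $X$. Its intersection with $Z\otimes\cH$ is spanned over $Z$ by
the elements
\[
\sum_{i=0}^{n_j}(-1)^it_{j,i}\otimes h(X,u_j^{n_j-i}c_j),
\]
where $h(X,y)$ is a monomial in $X$, an even variable $y$ and the generators of
$U$. The $Z$-linear map
\[
Z\otimes\cH\to\cH^{\rm alt},\qquad z\otimes h\mapsto z\cdot\Alt(h)
\]
kills these elements by Lemma \ref{lem-RZ}, and it is the identity on
$\cH^{\rm alt}$. So $\cH^{\rm alt}$ embeds in $U''$.
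For each $m$, we can fix the variables of $h_m$ outside $X$ so as to obtain a
non-zero element of $\cH^{\rm alt}$. Evaluate the polynomial defining $h_m$ on
these constants and on the $\xi_x$. The value is not zero in $U''$. Hence $U''$
has non-zero polynomial maps with arbitrarily many small blocks.

Next we show that $U''$ is a finite $Z$-module. Let $\cM\subset\cM(U')$ be
generated by $E$ and the left multiplications by the generators of $U'$.
Then $U'=\cM\cdot1$, and $\cM$ satisfies an identity of degree $\rho$.
A non-empty word of length at most $\rho$ either contains some $L_{\xi_x}$ or is
short. In the first case its square is zero. In the second case it acts
integrally on $U''$ by Lemma \ref{lem-pairs}. Finiteness follows from
Theorem \ref{thm-PI}\,(1).

Since $Z$ is Noetherian, a primary decomposition of zero in the module $U''$
gives an embedding
\[
U''\longrightarrow\prod_{\mathfrak{p}}
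U''\otimes_ZZ_{\mathfrak{p}}/\mathfrak{p}^eZ_{\mathfrak{p}},
\]
where $\mathfrak{p}$ runs over the finitely many associated primes and $e$ is
large. Each Artinian local ring $Z_{\mathfrak{p}}/\mathfrak{p}^eZ_{\mathfrak{p}}$
has a coefficient field containing $F$ (\cite[Theorem 28.3]{M}). The
corresponding factor is a finite-dimensional trace superalgebra over this
field. Extend scalars to the algebraic closure, and decompose each factor by
the primitive idempotents of its subalgebra $T$. In this way $U''$ embeds in a
finite product of members of $\var(R)$ of the kind considered in
Sect.~\ref{sect-4}. One of them has non-zero polynomial maps with arbitrarily
many blocks of size $\alpha$.
\end{proof}

\section{Trace exponents}\label{sect-6}
We now drop the assumption \eqref{eq-standing} and combine the two bounds.
We then compute the exponents of symmetric linear functions, and show that
symmetry cannot be omitted.

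\subsection{Existence and integrality}
\begin{theorem}\label{thm-main}
Let $A$ be an associative algebra over a field of characteristic zero, with a
scalar or central trace as in Remark \ref{rem-conv}. Let $c_n$ be
$c_n^{tr}(A)$ or $c_n^{ptr}(A)$. Then exactly one of the following holds.
\begin{enumerate}
\item[{\rm(1)}] There is $C>0$ such that $c_n\ge C^{-n}n^{n/4}$ for large $n$.
\item[{\rm(2)}] There are an integer $d\ge0$ and constants $C_1,C_2,a,b>0$
such that
\[
C_1n^{-a}d^n\le c_n\le C_2n^bd^n\qquad\text{for large }n.
\]
\end{enumerate}
In particular, $\lim_{n\to\infty}c_n^{1/n}$ exists and is a non-negative integer
or infinity.
\end{theorem}
\begin{proof}
By Remark \ref{rem-conv} it is enough to treat $q_n$. If (1) fails, then by
Proposition \ref{prop-gap} and the discussion after it we may assume
\eqref{eq-standing}. Take $k$ as in that proposition, and set
$d=\ind(\cU_k)$. This is finite by Lemma \ref{lem-finite}.
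Lemma \ref{lem-free} and Proposition \ref{prop-upper} give the upper bound.

If $d=0$, nothing more is needed. If $d\ge1$, apply
Proposition \ref{prop-model} to $\cU_k$. The resulting $W\in\var(R)$ satisfies
$d(W)\ge\ind(W)\ge d$ by Lemma \ref{lem-indexd}.
Proposition \ref{prop-lower} gives the lower bound.
\end{proof}

We denote the two limits by $\exp^{tr}(A)$ and $\exp^{ptr}(A)$.
For a PI algebra with the zero trace, the theorem reduces to that of
\cite{GZ2}. The following consequence is known for the trace codimensions of
finite-dimensional algebras with scalar trace (\cite{IKL1}).

\begin{corollary}
For every algebra with trace, each of the sequences $c_n^{tr}$ and $c_n^{ptr}$
is either polynomially bounded or at least $Cn^{-a}2^n$ for large $n$, with
$C,a>0$.
\end{corollary}

\subsection{Symmetric linear functions}
We recall the formula of \cite{GZ1} for the ordinary exponent. Let $I$ be a
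finite-dimensional algebra over an algebraically closed field of characteristic
zero, with Wedderburn decomposition $S_1\oplus\dotsb\oplus S_k\oplus N$.
Then $\exp(I)$ is the largest value of $\sum_j\dim S_{i_j}$ over distinct
indices with $S_{i_1}NS_{i_2}N\dotsb NS_{i_l}\ne0$. It is zero if $I$ is
nilpotent.

\begin{theorem}\label{thm-formula}
Let $\tr:A\to F$ be any symmetric linear function on a finite-dimensional
algebra, and let $I$ be the largest ideal of $A$ contained in its kernel. Then
\[
\exp^{ptr}(A)=\dim A/I,\qquad \exp^{tr}(A)=\dim A/I+\exp(I).
\]
\end{theorem}
\begin{proof}
Codimensions and the formation of $I$ are compatible with extension of scalars,
so we may assume that $F$ is algebraically closed. The trace algebra
$R=F\oplus A$ has exponentially bounded codimensions, and so it satisfies
\eqref{eq-standing}. Apply Proposition \ref{prop-upper},
Lemma \ref{lem-indexd} and Proposition \ref{prop-lower} with $U=R$.
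They show that the exponent is $d(R)$.

Here $\m=0$, so a trace having an argument in $I$ is zero. If
$\star={\rm p}$, only the empty set is admissible, which gives the first
formula. Let $\star={\rm m}$, and take for the $e_i$ the unities of the simple
components in a Wedderburn decomposition of $I$. In a non-zero monomial all the
$e_i$ must occur in $w_0$. Thus $\{i_1,\dots,i_l\}$ is admissible if and only if
$e_{i_1}Re_{i_2}\dotsb Re_{i_l}\ne0$ for some ordering. Since
$e_iRe_j=e_iNe_j$ for $i\ne j$, this is the condition in the formula for
$\exp(I)$.
\end{proof}

\begin{remark}
Let $A=F[x]/(x^d)$, and let $\tr$ be the coefficient of $x^{d-1}$. Then $I=0$
and both exponents equal $d$, although $A/J$ is one-dimensional.
\end{remark}

\subsection{Linear functions which are not symmetric}
Let $W$ be the six-dimensional algebra of strictly upper triangular $4\times4$
matrices, and let $\varphi$ be the $(1,4)$-entry. Let $r_n$ be the dimension of
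the span of the multilinear functions $\varphi(w_1)\dotsb\varphi(w_l)$ on $W^n$,
where the $w_i$ are words.

\begin{proposition}
We have $5<\limsup_{n\to\infty}r_n^{1/n}<6$.
\end{proposition}
\begin{proof}
These functions are invariant under conjugation by
$\operatorname{diag}(1,x^{-1},x,1)$. So $r_n$ is at most the constant term of
$(1+2x+2x^{-1}+x^{-2})^n$. Putting $x=4/3$, we get $r_n\le(275/48)^n$.

Let $\mathcal{S}$ be the algebra of polynomial functions on $W^6$ generated by
the values of $\varphi$ on words. It is a domain on which $GL_6$ acts.
The symmetric form
$\beta(x,y)=\varphi(xy)+\varphi(yx)+\varphi(x)\varphi(y)$ has rank $5$, and its
kernel is spanned by the matrix unit $e_{23}$. Hence
$G=\det(\beta(x_i,x_j))_{i,j\le5}$ is a non-zero highest weight vector of
weight $(2^5)$. Since $\varphi(e_{12}xe_{34})$ is the $(2,3)$-entry of $x$,
the function
\[
\sum_{\sigma\in S_6}\sgn(\sigma)\,\varphi(yx_{\sigma(6)}z)
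\prod_{i=1}^5\beta(x_{\sigma(i)},y_i)
\]
is not zero. By Schur--Weyl duality, $\mathcal{S}$ contains a highest weight
vector $H$ whose weight $\lambda$ has six rows.

The powers of $HG^k$ are non-zero highest weight vectors. So the modules
belonging to all multiples of $\lambda+((2k)^5)$ occur among our multilinear
functions. By the hook formula, $\limsup n^{-1}\log r_n$ is at least the
entropy of this partition, normalized to have sum one. Its sixth part is a
positive number $\epsilon$ of order $1/k$, and its other parts are
$1/5+O(\epsilon)$. The entropy is therefore
$\log5+\epsilon\log(1/\epsilon)+O(\epsilon)$, which exceeds $\log5$ for large
$k$.
\end{proof}

Our method does not determine the polynomial factor in
Theorem \ref{thm-main}. The corresponding result for ordinary codimensions of
unital algebras (\cite{B}) suggests the following.

\begin{conjecture}
If $1\le d=\exp^{tr}(A)<\infty$, then there is $t\in\frac12\mathbb{Z}$ such that
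$c_n^{tr}(A)/(n^td^n)$ lies between two positive constants for large $n$.
\end{conjecture}

\end{document}
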